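\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Fil}{fil}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\title{\bf On Hoffmann's conjecture for the kernels of\\
Milnor $K$-theory in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
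For an integral hypersurface $X$ over a field $F$ of characteristic $p>0$,
Hoffmann conjectured that the kernel of $K^M_n(F)/p\to K^M_n(F(X))/p$ is
generated by the symbols that it contains. Scully \cite{Scully} verified this in
the lowest degree in which the kernel is nonzero. We prove the conjecture in all
degrees, for every $F$ and every $p$.

The proof rests on a study of the filtrations of $K^M_n(F)/p$ defined by chains
of fields between $F^p$ and $F$. We show that all their steps are generated by
symbols, with no extension of $F$ and no transfers. As applications, we find
generators for the annihilator of a symbol and for the kernel of a modular purely
inseparable extension. We also show that the statement of the conjecture fails
for complete intersections of codimension two, in every degree $n\ge 2$.
\end{abstract}

\section*{Notations}

Throughout, $F$ is a field of characteristic $p>0$. No finiteness condition is
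imposed on it. We write $k_n(F)=K^M_n(F)/p$ and call the classes
$\{a_1,\ldots,a_n\}$ symbols. The space of absolute differential $n$-forms is
$\Omega^n_F$, and $\dlog a=da/a$. A form is decomposable if it is a wedge product
of $1$-forms. For an extension $E/F$, we put
\[
k_n(E/F)=\Ker\bigl(k_n(F)\to k_n(E)\bigr),\qquad
\Omega^n(E/F)=\Ker\bigl(\Omega^n_F\to\Omega^n_E\bigr).
\]

A \emph{$p$-subfield} of $F$ is a field $N$ with $F^p\subset N\subset F$ and
$[N:F^p]<\infty$. Its rank is defined by $[N:F^p]=p^{\rk N}$, and
$W_N\subset\Omega^1_F$ is the $F$-span of $dN$. Elements $b_1,\ldots,b_m$ of $F$
are $p$-independent if $F^p(b_1,\ldots,b_m)$ has rank $m$.

\section*{Introduction}

For an integral variety $X$ over $F$, the classes in Milnor $K$-theory which
vanish over $F(X)$ form a birational invariant of $X$. It is usually much easier
to decide whether a single symbol vanishes over $F(X)$ than to decide this for a
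sum of symbols. One would therefore like to know when the kernel is generated by
symbols. Vishik asked this for quadrics and Milnor $K$-theory modulo $2$ in
characteristic different from $2$ (see \cite[Conj.~1.2]{Scully}). This paper
answers the corresponding question for hypersurfaces of any degree and Milnor
$K$-theory modulo the characteristic.

\subsection*{Kernels for hypersurfaces}

Let $X$ be an integral affine or projective hypersurface over $F$, given by an
irreducible polynomial $f$. If $X$ is generically smooth, then $k_n(F(X)/F)=0$.
Otherwise $X$ is nowhere smooth, and $f$ is a polynomial in the $p$-th powers of
the variables. We then let $N_X$ be the $p$-subfield of $F$ generated by the
ratios of the nonzero coefficients of $f$. It is called the norm field of $X$.
(The field denoted by $N(X)$ in \cite{Scully} is $N_X^{1/p}$.) The following
conjecture is due to Hoffmann.

\begin{conj}[{\cite[Conj.~1.3]{Scully}}]\label{conj:H}
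If $X$ is nowhere smooth, then for every $n\ge0$ the group $k_n(F(X)/F)$ is
generated by the symbols $\{a_1,\ldots,a_n\}$ such that
$N_X\subset F^p(a_1,\ldots,a_n)$.
\end{conj}

By the Bloch--Gabber--Kato theorem, $k_n(F)$ embeds in $\Omega^n_F$. Dolphin and
Hoffmann \cite{DH} computed $\Omega^n(F(X)/F)$, and their result implies that
$k_n(F(X)/F)=0$ for $n<\rk N_X$. Scully \cite[Thm.~1.5]{Scully} proved the
conjecture for $n=\rk N_X$, where $\Omega^n(F(X)/F)$ is a line.

In higher degrees, the natural tool is a lemma of Kato \cite{Kato} (see also
\cite[\S~2]{BK} and \cite[Ch.~9]{GS}). It writes a logarithmic form as a sum of
symbols adapted to a given $p$-basis. For $p=2$ this suffices. For odd $p$, the
lemma applies only after one adjoins $(p-1)$-th roots to $F$. One can return to
$F$ by a transfer. But the transfer of a symbol is a sum of symbols, and these
need not vanish over $F(X)$ one by one. Our main result removes this difficulty.

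\begin{thm}[Theorem~\ref{thm:hyp}]
Conjecture~\ref{conj:H} is true.
\end{thm}

\subsection*{The filtered Milnor $K$-groups}

We deduce the conjecture from a more general statement. A $p$-subfield $N$
defines a decreasing filtration of $k_n(F)$. Its step $\Fil^j_Nk_n(F)$ consists
of the classes whose differential form lies in
$(\bigwedge^jW_N)\wedge\Omega^{n-j}_F$.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $N_1\subset\cdots\subset N_r$ be $p$-subfields of $F$ and let
$j_1,\ldots,j_r\ge0$. Then $\bigcap_l\Fil^{j_l}_{N_l}k_n(F)$ is generated by the
symbols $\{a_1,\ldots,a_n\}$ such that
\[
\rk\bigl(F^p(a_1,\ldots,a_n)\cap N_l\bigr)\ge j_l\qquad(1\le l\le r).
\]
\end{thm}

The case $r=1$, $j_1=\rk N_1$ is \cite[Conj.~1.4]{Scully}.

We follow Kato in removing the leading term of a logarithmic form by means of one
symbol $\{c_1,\ldots,c_n\}$ over an extension of $F$. The new point is that this
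can be done equivariantly. We give a formula which factors the leading
coefficient into $n$ eigenvectors for the Galois group of a Kummer extension of
exponent $p-1$. The entries $c_i$ can then be chosen to be eigenvectors modulo
$p$-th powers. The symbol need not descend to a symbol of the same shape over
$F$, but the $p$-subfield generated by its entries does descend. We take the
transfer inside this subfield, which gives control of every symbol that appears.

\subsection*{First application: annihilators and inseparable extensions}

In characteristic zero, the annihilator of a symbol in Milnor $K$-theory modulo
$2$ was described by Orlov, Vishik and Voevodsky \cite{OVV}. Modulo the
characteristic, we obtain the following.

\begin{cor}[Corollary~\ref{cor:ann}]
Let $b_1,\ldots,b_m\in F$ be $p$-independent, let $q_1,\ldots,q_m>1$ be powers of
$p$, and put $E=F(b_1^{1/q_1},\ldots,b_m^{1/q_m})$. Then $k_n(E/F)$ is the
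annihilator of $\{b_1,\ldots,b_m\}$ in $k_n(F)$, and it is generated by the
symbols $\{a_1,\ldots,a_n\}$ with
$F^p(a_1,\ldots,a_n)\cap F^p(b_1,\ldots,b_m)\ne F^p$.
\end{cor}

\subsection*{Second application: characteristic three}

For $p=2$, Kato's lemma shows that $\Fil^j_Nk_*(F)$ is the ideal generated by the
image of $k_j(N)$. We extend this to $p=3$ in Corollary~\ref{cor:three}. This
statement is stronger than what Conjecture~\ref{conj:H} asks for, and we do not
know whether it holds for $p\ge5$.

\subsection*{Higher codimension}

The restriction to hypersurfaces in Conjecture~\ref{conj:H} is necessary.

\begin{thm}[Theorem~\ref{thm:codim2}]
For every prime $p$ and every $n\ge2$, there are a field $F$ of characteristic
$p$ and an integral complete intersection $X\subset\A^5_F$ of codimension two
such that $k_n(F(X)/F)$ is not generated by symbols.
\end{thm}

\subsection*{Organization of the paper}

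Section~\ref{sec:prelim} collects the facts that we need about differentials and
Milnor $K$-theory. The filtration is defined in Section~\ref{sec:fil}.
Section~\ref{sec:structure} contains the factorization, the descent and the proof
of Theorem~\ref{thm:intro}. In Section~\ref{sec:kernels} we prove Hoffmann's
conjecture and the two applications. The example in codimension two is given in
Section~\ref{sec:codim2}.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard. We include short proofs of the
statements that are needed in a particular form.

\subsection{Milnor $K$-theory and differential forms}

We use the following four results.

\begin{enumerate}
\item[(A)] Elements $b_1,\ldots,b_m\in F$ are $p$-independent if and only if
$db_1,\ldots,db_m$ are linearly independent. Every $p$-independent family extends
to a $p$-basis, and the differentials of a $p$-basis form a basis of $\Omega^1_F$
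\cite[Thm.~26.5]{Matsumura}. In particular, a $p$-subfield $N$ has
$\dim W_N=\rk N$, and $x\in N$ if and only if $dx\in W_N$. If $F'/F$ is finite
separable, then $\Omega^n_{F'}=F'\otimes_F\Omega^n_F$.

\item[(B)] The map $\dlog\colon k_n(F)\to\Omega^n_F$,
$\{a_1,\ldots,a_n\}\mapsto\dlog a_1\wedge\cdots\wedge\dlog a_n$, is injective
(Bloch--Gabber--Kato, \cite[Thm.~2.1]{BK}). In particular, a symbol is nonzero if
and only if its entries are $p$-independent.

\item[(C)] There is an additive map $C$ from the closed $n$-forms to
$\Omega^n_F$, the Cartier operator, which kills the exact forms and satisfies
\[
C(x^p\dlog a_1\wedge\cdots\wedge\dlog a_n)=x\dlog a_1\wedge\cdots\wedge\dlog a_n
\]
(see \cite{Cartier}, \cite[Ch.~9]{GS}). Hence $1-C$ kills the image of $\dlog$.

\item[(D)] A finite extension $L'/L$ has a transfer
$\cores\colon k_n(L')\to k_n(L)$. If $L'/L$ is Galois with group $G$, then
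$\res\circ\cores=\sum_{\sigma\in G}\sigma$ on $k_n(L')$ \cite[Ch.~7]{GS}.
\end{enumerate}

\begin{lem}\label{lem:conormal}
Let $f_1,\ldots,f_c\in F[T_1,\ldots,T_h]$ generate a prime ideal, and let $E$ be
the fraction field of the quotient ring. Put
$V=\Ker(E\otimes_F\Omega^1_F\to\Omega^1_E)$.
\begin{enumerate}
\item We have
$\Omega^n(E/F)=\Omega^n_F\cap\bigl(V\wedge(E\otimes_F\Omega^{n-1}_F)\bigr)$.
\item If each $f_i=\sum_e\lambda_{i,e}T^e$ lies in $F[T_1^p,\ldots,T_h^p]$, then
$V$ is spanned by the vectors $\sum_eT^e\otimes d\lambda_{i,e}$, $1\le i\le c$.
\item If $c=1$ and $f_1\notin F[T_1^p,\ldots,T_h^p]$, then $V=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is the description of the kernel of an exterior power of a linear map.
By the conormal sequence, $\Omega^1_E$ is the quotient of
$(E\otimes_F\Omega^1_F)\oplus\bigoplus_jE\,dT_j$ by the span of
$df_1,\ldots,df_c$. In (2), the $df_i$ are the stated vectors of the first
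summand. In (3), some $\partial f_1/\partial T_j$ is a nonzero polynomial of
degree less than $\deg f_1$. It is therefore nonzero in $E$, and $E\,df_1$ meets
the first summand trivially.
\end{proof}

\begin{cor}\label{cor:field}
If $b_1,\ldots,b_m\in F$ are $p$-independent and $q_1,\ldots,q_m>1$ are powers of
$p$, then $F[T_1,\ldots,T_m]/(T_1^{q_1}-b_1,\ldots,T_m^{q_m}-b_m)$ is a field.
\end{cor}

\begin{proof}
The polynomial $T_1^{q_1}-b_1$ is irreducible because $b_1\notin F^p$. By
Lemma~\ref{lem:conormal}(2), the elements $b_2,\ldots,b_m$ remain $p$-independent
in the field that it defines. We conclude by induction on $m$.
\end{proof}

\subsection{Descent of $p$-subfields}

\begin{lem}\label{lem:descent}
Let $F'/F$ be a finite Galois extension with group $G$, and let $L'$ be a
$G$-stable $p$-subfield of $F'$. Then $L=L'\cap F$ is a $p$-subfield of $F$ of
the same rank, $L'/L$ is Galois with group $G$, and $L'=F'^{\,p}L$.
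\end{lem}

\begin{proof}
The group $G$ acts faithfully on $F'^{\,p}$, with fixed field $F^p$. So it acts
faithfully on $L'$, with fixed field $L$. Thus $[L':L]=|G|=[F'^{\,p}:F^p]$, which
gives $[L:F^p]=[L':F'^{\,p}]$. Finally, $F'^{\,p}L$ is an intermediate field of
$L'/L$ which is fixed pointwise only by the identity.
\end{proof}

\section{The filtered Milnor $K$-groups}\label{sec:fil}

Here we define the filtration and express it in terms of a $p$-basis.

\subsection{Definition and first properties}

\begin{defn}
For a $p$-subfield $N$ of $F$ and $j\ge0$, we put
\[
\Fil^j_N\Omega^n_F=\Bigl(\bigwedge\nolimits^jW_N\Bigr)\wedge\Omega^{n-j}_F,
\qquad
\Fil^j_Nk_n(F)=\dlog^{-1}\bigl(\Fil^j_N\Omega^n_F\bigr).
\]
\end{defn}

Let $N=F^p(b_1,\ldots,b_m)$ have rank $m$, and extend $b_1,\ldots,b_m$ to a
$p$-basis $B$ of $F$. The wedge products of $n$ distinct forms $\dlog b$, with
$b\in B$, give a basis of $\Omega^n_F$. The subspace $\Fil^j_N\Omega^n_F$ is
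spanned by those which involve at least $j$ of $b_1,\ldots,b_m$. It follows that
\begin{align}
\Fil^m_N\Omega^n_F&=\{\omega:\ dx\wedge\omega=0\text{ for all }x\in N\},
\label{eq:top}\\
\Fil^1_N\Omega^n_F&=\{\omega:\ db_1\wedge\cdots\wedge db_m\wedge\omega=0\}.
\label{eq:one}
\end{align}

\begin{lem}\label{lem:easy}
If $\rk(F^p(a_1,\ldots,a_n)\cap N)\ge j$, then
$\{a_1,\ldots,a_n\}\in\Fil^j_Nk_n(F)$.
\end{lem}

\begin{proof}
We may assume that the symbol is nonzero. Then $L=F^p(a_1,\ldots,a_n)$ has rank
$n$, and the form of the symbol spans $\bigwedge^nW_L$. The space $W_L$ has a
basis whose first $j$ members lie in $W_{L\cap N}\subset W_N$.
\end{proof}

\subsection{Logarithmic forms in coordinates}\label{sec:coord}

Fix $p$-independent elements $b_1,\ldots,b_d$ of $F$, and put
$F_j=F^p(b_1,\ldots,b_j)$ for $0\le j\le d$. The monomials $b^e$ with
$e\in\{0,\ldots,p-1\}^d$ form a basis of $F_d$ over $F_0=F^p$. Let $\partial_j$
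be the $F^p$-linear derivation of $F_d$ with $\partial_jb^e=e_jb^e$, and put
\[
\pi_j=1-\partial_j^{\,p-1},\qquad \pi=\pi_1\cdots\pi_d .
\]
Thus $\pi_j$ is the projection onto the span of the monomials with $e_j=0$, and
$\pi$ takes the constant coefficient. These operators commute with each other. We
have $\partial_j^{\,p}=\partial_j$ and $\pi_j\partial_j=0$, and $\pi_j$ is linear
over the field $\Ker\partial_j$. Moreover,
\begin{equation}\label{eq:Fj}
F_j=\bigcap_{i>j}\Ker\partial_i,\qquad
dx=\sum_{i=1}^d\partial_i(x)\dlog b_i\quad(x\in F_d).
\end{equation}

The next lemma is a case of Cartier's criterion for logarithmic derivatives
\cite{Cartier}.

\begin{lem}\label{lem:cartier}
An element $\xi\in F_j$ is of the form $\partial_j(c)/c$ with $c\in F_j^\times$
if and only if $\pi_j(\xi)=\xi^p$.
\end{lem}

\begin{proof}
Consider the $F_{j-1}$-linear operator $D=\partial_j-\xi$ on $F_j$. Jacobson's
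formula gives
\[
D^p=\partial_j^{\,p}-\xi^p-\partial_j^{\,p-1}(\xi)=D+\bigl(\pi_j(\xi)-\xi^p\bigr).
\]
If $Dc=0$ with $c\neq0$, this shows that $\pi_j(\xi)=\xi^p$. Conversely, if
$\pi_j(\xi)=\xi^p$, then $D^p=D$. So there are $c_0\ne0$ and
$i\in\{0,\ldots,p-1\}$ with $Dc_0=ic_0$, and $c=c_0b_j^{-i}$ satisfies $Dc=0$.
\end{proof}

Let $\Sigma$ be the set of subsets $s=\{s_1<\cdots<s_n\}$ of $\{1,\ldots,d\}$,
and put
\[
\omega_s=\dlog b_{s_1}\wedge\cdots\wedge\dlog b_{s_n}.
\]
We write $t\le s$ if $t_i\le s_i$ for all $i$. The lexicographic order refines
this partial order.

\begin{lem}\label{lem:coeff}
Let $\alpha\in k_n(F)$ lie in the image of $k_n(F_d)$. Then
$\dlog\alpha=\sum_{t\in\Sigma}u_t\omega_t$ with $u_t\in F_d$, and
$\pi(u_t)=u_t^p$ for every $t$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:Fj}. Write
$\omega=\dlog\alpha=\sum_eb^e\eta_e$, where each $\eta_e$ is an $F^p$-linear
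combination of the $\omega_t$. Put $\theta_e=\sum_ie_i\dlog b_i$. Then
$0=d\omega=\sum_eb^e\,\theta_e\wedge\eta_e$, so $\theta_e\wedge\eta_e=0$ for all
$e$. For $e\ne0$ we have $\theta_e\neq0$. Hence $\eta_e=\theta_e\wedge\eta'_e$,
where $\eta'_e$ is an $F^p$-linear combination of products of the $\dlog b_i$.
Thus $b^e\eta_e=d(b^e\eta'_e)$ is exact. By (C),
\[
\omega=C(\omega)=C(\eta_0)=\sum_t\pi(u_t)^{1/p}\omega_t .\qedhere
\]
\end{proof}

\section{Structure of the filtered Milnor $K$-groups}\label{sec:structure}

This section proves Theorem~\ref{thm:intro}. In the first two subsections we keep
the notations of \S~\ref{sec:coord} and assume $n\ge1$. We fix a nonzero class
$\alpha\in k_n(F)$ in the image of $k_n(F_d)$ and write
$\dlog\alpha=\sum_tu_t\omega_t$. We also fix an index $s\in\Sigma$ which is
maximal for $\le$ among those with $u_s\ne0$. We put $u=u_s$ and $s_0=0$.

\subsection{Factorization of the leading coefficient}

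For $0\le i\le n$, define
\[
A_i=\pi_{s_{i+1}}\pi_{s_{i+2}}\cdots\pi_{s_n}(u)\in F_d .
\]
Thus $A_n=u$ and $A_{i-1}=\pi_{s_i}(A_i)$.

\begin{lem}\label{lem:A}
We have $A_i\in F_{s_i}^\times$ for $0\le i\le n$, and $A_0=u^p$.
\end{lem}

\begin{proof}
We first show that $\partial_jA_i=0$ for all $j>s_i$. If $j\in s$, then $j=s_l$
with $l>i$, and this follows from $\partial_j\pi_j=0$. Suppose that $j\notin s$,
and let $s(l)$ be obtained from $s$ by replacing $s_l$ with $j$. The coefficient
of $\dlog b_j\wedge\omega_s$ in $d(\dlog\alpha)=0$ gives
\[
\partial_j(u)=\sum_{l=1}^n\pm\,\partial_{s_l}(u_{s(l)}).
\]
If $s_l<j$, then $s(l)>s$, and so $u_{s(l)}=0$. The remaining terms have
$s_l>j>s_i$, hence $l>i$. They are killed by $\pi_{s_{i+1}}\cdots\pi_{s_n}$.
Applying this operator, we get $\partial_jA_i=0$.

By \eqref{eq:Fj}, we conclude that $A_i\in F_{s_i}$. In particular $A_0\in F^p$,
so that $A_0=\pi(A_0)=\pi(u)=u^p$ by Lemma~\ref{lem:coeff}. Since $A_0\ne0$ is
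the image of $A_i$ under a linear operator, $A_i$ is nonzero.
\end{proof}

Choose $\xi_1,\ldots,\xi_n$ in a separable closure of $F$ such that
\begin{equation}\label{eq:xi}
\xi_i^{\,p-1}=A_{i-1}/A_i .
\end{equation}
By Lemma~\ref{lem:A}, $(\xi_1\cdots\xi_n)^{p-1}=A_0/A_n=u^{p-1}$. After
multiplying $\xi_n$ by an element of $\F_p^\times$, we may assume that
\begin{equation}\label{eq:prod}
\xi_1\cdots\xi_n=u .
\end{equation}
Let $F'=F(\xi_1,\ldots,\xi_n)$. The $(p-1)$-th roots of unity form the group
$\F_p^\times\subset F$, so $F'/F$ is Galois. Its group $G$ embeds in
$(\F_p^\times)^n$ by the characters
\[
\chi_i\colon G\to\F_p^\times,\qquad\chi_i(\sigma)=\sigma(\xi_i)/\xi_i .
\]
In particular, $|G|$ is prime to $p$. By \eqref{eq:prod}, we have
$\chi_1\cdots\chi_n=1$.

The elements $b_1,\ldots,b_d$ remain $p$-independent in $F'$, so
\S~\ref{sec:coord} applies to $F'$ as well. We write
$F'_j=F'^{\,p}(b_1,\ldots,b_j)$. These fields are $G$-stable, and
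$F'_j\cap F=F_j$ by Lemma~\ref{lem:descent}. The operators $\partial_j$ and
$\pi_j$ on $F'_d$ extend those on $F_d$ and commute with $G$.

\begin{lem}\label{lem:eigen}
For $1\le i\le n$, there is $c_i\in(F'_{s_i})^\times$ such that
\[
\partial_{s_i}(c_i)/c_i=\xi_i\qquad\text{and}\qquad
\dlog\sigma(c_i)=\chi_i(\sigma)\dlog c_i\quad\text{for all }\sigma\in G .
\]
\end{lem}

\begin{proof}
We rewrite \eqref{eq:xi} as $\xi_i=(\xi_i^p/A_{i-1})\cdot A_i$. By
Lemma~\ref{lem:A}, the first factor lies in $F'_{s_{i-1}}$ and the second lies in
$F_{s_i}$. Hence $\xi_i\in F'_{s_i}$. The first factor is killed by
$\partial_{s_i}$, so
\[
\pi_{s_i}(\xi_i)=(\xi_i^p/A_{i-1})\,\pi_{s_i}(A_i)=\xi_i^p .
\]
Lemma~\ref{lem:cartier} gives $c\in(F'_{s_i})^\times$ with
$\partial_{s_i}(c)/c=\xi_i$. For $\tau\in G$, choose an integer $e(\tau)$ whose
class in $\F_p$ is $|G|^{-1}\chi_i(\tau)^{-1}$, and put
$c_i=\prod_{\tau}\tau(c)^{e(\tau)}$. Then $c_i\in(F'_{s_i})^\times$ and
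\[
\dlog c_i=\frac1{|G|}\sum_{\tau\in G}\chi_i(\tau)^{-1}\,\tau(\dlog c).
\]
The group $G$ acts on this form through $\chi_i$. Its coefficient at
$\dlog b_{s_i}$ is $|G|^{-1}\sum_\tau\chi_i(\tau)^{-1}\tau(\xi_i)=\xi_i$.
\end{proof}

\subsection{Descent of the leading term}

The following proposition replaces Kato's lemma over an arbitrary field.

\begin{prop}\label{prop:key}
There are elements $y_i\in F_{s_i}\setminus F_{s_i-1}$, $1\le i\le n$, and a
class $\beta\in k_n(F)$ in the image of $k_n\bigl(F^p(y_1,\ldots,y_n)\bigr)$ such
that
\[
\dlog\beta\ \in\ u\,\omega_s+\sum_{t<s}F\,\omega_t .
\]
\end{prop}

\begin{proof}
Take $c_1,\ldots,c_n$ as in Lemma~\ref{lem:eigen}, and put
\[
\Theta=\dlog c_1\wedge\cdots\wedge\dlog c_n\in\Omega^n_{F'} .
\]
This form is $G$-invariant, because $\chi_1\cdots\chi_n=1$. We have
\[
\dlog c_i\in\xi_i\dlog b_{s_i}+\sum_{j<s_i}F'\dlog b_j .
\]
If $j_1,\ldots,j_n$ are distinct and $j_i\le s_i$ for all $i$, then
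$\{j_1,\ldots,j_n\}\le s$. Equality holds only if $j_i=s_i$ for all $i$, as one
sees by comparing the sums. Hence \eqref{eq:prod} gives
\begin{equation}\label{eq:Theta}
\Theta\in u\,\omega_s+\sum_{t<s}F'\omega_t .
\end{equation}

Next we descend the entries. Since $\xi_i\ne0$, we have $c_i\notin F'_{s_i-1}$.
In particular, $F'^{\,p}(c_i)$ has rank one. For $\sigma\in G$, the differential
of $\sigma(c_i)$ is proportional to $dc_i$, so $\sigma(c_i)\in F'^{\,p}(c_i)$ by
(A). Thus $F'^{\,p}(c_i)$ is $G$-stable. By Lemma~\ref{lem:descent}, there is
$y_i\in F$ with
\[
F'^{\,p}(c_i)=F'^{\,p}(y_i).
\]
Then $y_i\in F'_{s_i}\cap F=F_{s_i}$ and $y_i\notin F_{s_i-1}$. In particular,
$y_1,\ldots,y_n$ are $p$-independent. Put
\[
L=F^p(y_1,\ldots,y_n),\qquad
L'=F'^{\,p}(y_1,\ldots,y_n)=F'^{\,p}(c_1,\ldots,c_n).
\]
Both have rank $n$. By Lemma~\ref{lem:descent}, $L=L'\cap F$ and $L'/L$ is Galois
with group $G$.

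We now regard $\{c_1,\ldots,c_n\}$ as an element of $k_n(L')$, and let $\beta$ be
the image in $k_n(F)$ of
\[
|G|^{-1}\cores_{L'/L}\{c_1,\ldots,c_n\}\in k_n(L).
\]
The inclusion $L\subset F'$ factors through both $F$ and $L'$. By (D), the image
of $\dlog\beta$ in $\Omega^n_{F'}$ is therefore
$|G|^{-1}\sum_\sigma\sigma(\Theta)=\Theta$. The proposition follows from
\eqref{eq:Theta}, since $\Omega^n_{F'}=F'\otimes_F\Omega^n_F$.
\end{proof}

\begin{rem}
For odd $p$, the characters $\chi_i$ can be nontrivial, and $\beta$ cannot always
be taken to be one symbol with entries in $F_{s_1},\ldots,F_{s_n}$. Let
$F=\F_p(b_1,b_2)$ and $\alpha=\{1-b_1b_2,\,1-b_2\}$. Here $\beta=\alpha$ and
\[
u=\frac{b_1b_2^2}{(1-b_1b_2)(1-b_2)}
=\sum_{r\ge2}b_1(1+b_1+\cdots+b_1^{r-2})\,b_2^r .
\]
So $\pi_2(u)/u$ has $b_2$-adic valuation $p-2$, and it is not a $(p-1)$-th power
in $F$. If we had $\alpha=\{c_1,c_2\}$ with $c_1\in F_1$, then
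Lemma~\ref{lem:cartier} would give $\pi_2(u)/u=(\partial_2(c_2)/c_2)^{p-1}$.
\end{rem}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
Let $N_1\subset\cdots\subset N_r$ be $p$-subfields of $F$ and let
$n,j_1,\ldots,j_r\ge0$. Then $\bigcap_l\Fil^{j_l}_{N_l}k_n(F)$ is generated by
the symbols $\{a_1,\ldots,a_n\}$ such that
\begin{equation}\label{eq:cond}
\rk\bigl(F^p(a_1,\ldots,a_n)\cap N_l\bigr)\ge j_l\qquad(1\le l\le r).
\end{equation}
\end{thm}

\begin{proof}
The case $n=0$ is trivial, so we assume $n\ge1$. Let $J$ be the subgroup
generated by the symbols satisfying \eqref{eq:cond}. By Lemma~\ref{lem:easy}, $J$
is contained in the intersection.

Conversely, let $\alpha$ lie in the intersection, and write it as a finite sum of
symbols. Put $m_l=\rk N_l$. Choose $p$-independent elements $b_1,\ldots,b_d$ such
that $N_l=F_{m_l}$ for all $l$, and such that $F_d$ contains all entries of these
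symbols. Write $\dlog\alpha=\sum_tu_t\omega_t$. Suppose that $\alpha\neq 0$. By
(B), some $u_t$ is nonzero. Let $s$ be the lexicographically largest index with
$u_s\ne0$. It is maximal for $\le$ among these indices. Since
$\alpha\in\Fil^{j_l}_{N_l}k_n(F)$, the set $s$ has at least $j_l$ elements in
$\{1,\ldots,m_l\}$.

Take $y_1,\ldots,y_n$ and $\beta$ as in Proposition~\ref{prop:key}, and put
$L=F^p(y_1,\ldots,y_n)$. For each $l$, the $p$-independent elements
$y_1,\ldots,y_{j_l}$ lie in $F_{m_l}=N_l$. Hence $\rk(L\cap N_l)\ge j_l$. The
class $\beta$ is a sum of symbols $\{a_1,\ldots,a_n\}$ with entries in $L$. If
such a symbol is nonzero in $k_n(F)$, its entries are $p$-independent in $F$. As
$L$ has rank $n$, we then have $F^p(a_1,\ldots,a_n)=L$. It follows that
$\beta\in J$.

The class $\alpha-\beta$ again lies in the intersection and in the image of
$k_n(F_d)$. Its differential form involves only indices which are
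lexicographically smaller than $s$. Since $\Sigma$ is finite, we reach zero after
finitely many such steps, with the same $b_1,\ldots,b_d$. Hence $\alpha\in J$.
\end{proof}

\section{Kernels of field extensions}\label{sec:kernels}

We now identify certain kernels with steps of the filtration and apply
Theorem~\ref{thm:main}.

\subsection{Function fields of hypersurfaces}

The next statement is due to Dolphin and Hoffmann \cite[Thm.~8.5]{DH}. We give a
proof for completeness.

\begin{prop}\label{prop:DH}
Let $X$ be an integral affine or projective hypersurface over $F$. If $X$ is
generically smooth, then $\Omega^n(F(X)/F)=0$. Otherwise
$\Omega^n(F(X)/F)=\Fil^m_{N_X}\Omega^n_F$, where $m=\rk N_X$.
\end{prop}

\begin{proof}
Passing to a standard affine chart which meets $X$ changes neither $F(X)$ nor the
coefficients of the equation. So we may assume that $X$ is defined by an
irreducible polynomial $f=\sum_e\lambda_eT^e$, with $\lambda_{e_0}=1$ for some
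$e_0$. Put $E=F(X)$. The generically smooth case follows from
Lemma~\ref{lem:conormal}(1) and (3).

Suppose that $X$ is nowhere smooth, and put
$v=\sum_eT^e\otimes d\lambda_e\in E\otimes_F\Omega^1_F$. We claim that, for any
$i\ge0$ and $\omega\in\Omega^i_F$,
\begin{equation}\label{eq:claim}
v\wedge\omega=0\quad\Longleftrightarrow\quad
d\lambda_e\wedge\omega=0\ \text{ for all }e .
\end{equation}
Only the implication from left to right needs a proof. Let
$\phi\colon\Omega^{i+1}_F\to F$ be a linear form, and put
$g=\sum_e\phi(d\lambda_e\wedge\omega)T^e$. If $v\wedge\omega=0$, then $g$
vanishes in $E$, so $f$ divides $g$. Since $\deg g\le\deg f$, the polynomial $g$
is a constant multiple of $f$. Its coefficient at $T^{e_0}$ is zero, so $g=0$. As
$\phi$ is arbitrary, the claim follows.

Since $f$ is not a $p$-th power, some $d\lambda_e$ is nonzero. Taking $\omega=1$
in \eqref{eq:claim}, we see that $v\ne0$. By Lemma~\ref{lem:conormal}(1) and (2),
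$\Omega^n(E/F)$ therefore consists of the forms $\omega$ with $v\wedge\omega=0$.
The $d\lambda_e$ span $W_{N_X}$, so we conclude by \eqref{eq:claim} and
\eqref{eq:top}.
\end{proof}

\begin{thm}\label{thm:hyp}
Let $X$ be a nowhere smooth integral affine or projective hypersurface over $F$.
For every $n\ge0$, the group $k_n(F(X)/F)$ is generated by the symbols
$\{a_1,\ldots,a_n\}$ such that $N_X\subset F^p(a_1,\ldots,a_n)$.
\end{thm}

\begin{proof}
Put $m=\rk N_X$. By Proposition~\ref{prop:DH} and by (B) for the field $F(X)$, we
have $k_n(F(X)/F)=\Fil^m_{N_X}k_n(F)$. Apply Theorem~\ref{thm:main} with $r=1$,
$N_1=N_X$ and $j_1=m$. In this case, condition \eqref{eq:cond} says that
$N_X\subset F^p(a_1,\ldots,a_n)$.
\end{proof}

\subsection{Applications}

\begin{cor}\label{cor:ann}
Let $b_1,\ldots,b_m\in F$ be $p$-independent, let $q_1,\ldots,q_m>1$ be powers of
$p$, and put $E=F(b_1^{1/q_1},\ldots,b_m^{1/q_m})$. Then $k_n(E/F)$ is the
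annihilator of $\{b_1,\ldots,b_m\}$ in $k_n(F)$, and it is generated by the
symbols $\{a_1,\ldots,a_n\}$ with
$F^p(a_1,\ldots,a_n)\cap F^p(b_1,\ldots,b_m)\ne F^p$.
\end{cor}

\begin{proof}
Put $N=F^p(b_1,\ldots,b_m)$. By Corollary~\ref{cor:field} and
Lemma~\ref{lem:conormal}, we have $\Omega^n(E/F)=\Fil^1_N\Omega^n_F$. By (B) and
\eqref{eq:one}, both $k_n(E/F)$ and the annihilator are equal to
$\Fil^1_Nk_n(F)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

The following lemma is well known. It goes back to Bass and Tate in degree two
and to Merkurjev in degree three (see \cite{Becher}).

\begin{lem}\label{lem:cubic}
If $M'/M$ is a field extension of degree at most three and $n\ge1$, then
$K^M_n(M')$ is generated by the symbols whose first $n-1$ entries lie in $M$.
\end{lem}

\begin{proof}
By induction, it suffices to treat $n=2$. Let $I\subset K^M_2(M')$ be generated
by the symbols with an entry in $M$, and let $x,y\in M'\setminus M$. The elements
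$1,x,y,xy$ are linearly dependent over $M$, so $y$ is a quotient of two nonzero
elements of $M+Mx$. It is therefore enough to see that $\{x,x\}$ and
$\{x,1-\lambda x\}$ lie in $I$ for $\lambda\in M^\times$. These symbols are equal
to $\{-1,x\}$ and $-\{\lambda,1-\lambda x\}$, respectively.
\end{proof}

\begin{cor}\label{cor:three}
Suppose that $p\le3$. For every $p$-subfield $N$ and every $j\ge0$, the group
$\bigoplus_n\Fil^j_Nk_n(F)$ is the ideal of $k_*(F)$ generated by the image of
$k_j(N)$. In particular, if $X$ is as in Theorem~\ref{thm:hyp}, then the ideal
$\Ker\bigl(k_*(F)\to k_*(F(X))\bigr)$ is generated by symbols of length
$\rk N_X$.
\end{cor}

\begin{proof}
The ideal is clearly contained in $\bigoplus_n\Fil^j_Nk_n(F)$. For the converse,
we may assume $j\ge1$. By Theorem~\ref{thm:main}, it suffices to consider a
nonzero symbol of length $n$ whose entries generate a $p$-subfield $L$ with
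$\rk(L\cap N)\ge j$. Choose $p$-subfields $L_j\subset\cdots\subset L_n=L$ with
$\rk L_i=i$ and $L_j\subset N$. Applying Lemma~\ref{lem:cubic} successively to
$L_n/L_{n-1},\ldots,L_{j+1}/L_j$, we write the symbol as a sum of symbols whose
first $j$ entries lie in $L_j$.
\end{proof}

\section{Complete intersections of codimension two}\label{sec:codim2}

We end by showing that Theorem~\ref{thm:hyp} does not extend to two equations.
Fix $n\ge2$, and let
\[
F=\F_p(x_1,x_2,y_1,y_2,z_1,\ldots,z_{n-2})
\]
be a rational function field. Put $x_3=x_1x_2$. Let $X\subset\A^5_F$, with
coordinates $T_1,T_2,T_3,U_1,U_2$, be defined by
\begin{equation}\label{eq:X}
y_iU_i^p=(1-x_iT_i^p)(1-x_3T_3^p),\qquad i=1,2 .
\end{equation}

\begin{thm}\label{thm:codim2}
The scheme $X$ is integral of dimension three. The class
\[
\alpha=\bigl(\{x_1,y_1\}+\{x_2,y_2\}\bigr)\cdot\{z_1,\ldots,z_{n-2}\}
\]
lies in $k_n(F(X)/F)$, but it is not a sum of symbols which lie in $k_n(F(X)/F)$.
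\end{thm}

\begin{proof}
Let $g_i$ be the right hand side of \eqref{eq:X}. The elements $g_1/y_1$ and
$g_2/y_2$ are $p$-independent in $F(T_1,T_2,T_3)$, as one sees by differentiating
with respect to $y_1$ and $y_2$. The coordinate ring of $X$ is finite and free
over $F[T_1,T_2,T_3]$, and its generic fibre is a field by
Corollary~\ref{cor:field}. Hence $X$ is integral of dimension three, and
$T_1,T_2,T_3$ are algebraically independent over $F$ in $E=F(X)$.

In $k_2(E)$ we have $\{x_i,1-x_iT_i^p\}=\{x_iT_i^p,1-x_iT_i^p\}=0$ for $i=1,2,3$.
By \eqref{eq:X},
\[
\{x_1,y_1\}+\{x_2,y_2\}=\sum_{i=1}^3\{x_i,1-x_iT_i^p\}=0\quad\text{in }k_2(E).
\]
Thus $\alpha\in k_n(E/F)$.

For $i=1,2$, put $\theta_i=\dlog x_i$ and $\eta_i=\dlog y_i$. Let
$W\subset\Omega^1_F$ be the span of these four forms, and let
$\omega=\theta_1\wedge\eta_1+\theta_2\wedge\eta_2$. We claim that
\begin{equation}\label{eq:line}
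\Omega^2(E/F)\cap\bigwedge\nolimits^2W=F\omega .
\end{equation}
Put $t_i=-x_iT_i^p/(1-x_iT_i^p)$ for $i=1,2,3$. These elements of $E$ are
algebraically independent over $F$. By Lemma~\ref{lem:conormal}(2), the kernel of
$E\otimes_F\Omega^1_F\to\Omega^1_E$ is given by the two relations
\[
\eta_1=(t_1+t_3)\theta_1+t_3\theta_2,\qquad
\eta_2=t_3\theta_1+(t_2+t_3)\theta_2 .
\]
So $\theta_1\wedge\theta_2\ne0$ in $\Omega^2_E$, and the basis vectors of
$\bigwedge^2W$ map to the following multiples of it:
\[
\begin{array}{c|c|c|c|c|c}
\theta_1\wedge\theta_2&\theta_1\wedge\eta_1&\theta_2\wedge\eta_2&
\theta_1\wedge\eta_2&\theta_2\wedge\eta_1&\eta_1\wedge\eta_2\\ \hline
1&t_3&-t_3&t_2+t_3&-t_1-t_3&t_1t_2+t_1t_3+t_2t_3
\end{array}
\]
Up to a scalar, the only $F$-linear relation among these six polynomials is that
the second and the third add up to zero. This proves \eqref{eq:line}.

Let $\iota\colon\Omega^n_F\to\Omega^2_F$ be the successive contraction with the
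derivations $z_i\,\partial/\partial z_i$, $1\le i\le n-2$. It is the identity if
$n=2$. Its image lies in $\bigwedge^2W$, and it sends decomposable forms to
decomposable forms. The equations \eqref{eq:X} do not involve the $z_i$, so these
derivations extend to $E$. Hence $\iota$ maps $\Omega^n(E/F)$ into
$\Omega^2(E/F)$.

Let $\gamma\in k_n(E/F)$ be a symbol. By \eqref{eq:line}, $\iota(\dlog\gamma)$ is
a decomposable element of $F\omega$. The form $\omega$ has rank four, so
$\iota(\dlog\gamma)=0$. On the other hand, $\iota(\dlog\alpha)=\pm\omega\ne0$.
Hence $\alpha$ is not a sum of such symbols.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Becher} K.~J. Becher, \emph{Milnor $K$-groups and finite field
extensions}, $K$-Theory \textbf{27} (2002), 245--252.

\bibitem{BK} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ.
Math. Inst. Hautes \'Etudes Sci. \textbf{63} (1986), 107--152.

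\bibitem{Cartier} P.~Cartier, \emph{Questions de rationalit\'e des diviseurs en
g\'eom\'etrie alg\'ebrique}, Bull. Soc. Math. France \textbf{86} (1958),
177--251.

\bibitem{DH} A.~Dolphin and D.~W. Hoffmann, \emph{Differential forms and bilinear
forms under field extensions}, J. Algebra \textbf{441} (2015).

\bibitem{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois
cohomology}, Cambridge University Press, 2006.

\bibitem{Kato} K.~Kato, \emph{Galois cohomology of complete discrete valuation
fields}, in: Algebraic $K$-theory, Part II (Oberwolfach, 1980), Lecture Notes in
Math. \textbf{967}, Springer, 1982, 215--238.

\bibitem{Matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge
University Press, 1986.

\bibitem{OVV} D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for
$K^M_*/2$ with applications to quadratic forms}, Ann. of Math. \textbf{165}
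(2007), 1--13.

\bibitem{Scully} S.~Scully, \emph{Milnor $K$-groups and function fields of
hypersurfaces in positive characteristic}, arXiv:1202.6604.

\end{thebibliography}

\end{document}
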